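\documentclass{report}
\usepackage{amsmath,amssymb}

\title{Fault-Tolerant Computation on Any Stabilizer Code\\ With Half the Ancillas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\X}{\sigma_x}
\newcommand{\Y}{\sigma_y}
\newcommand{\Z}{\sigma_z}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Ybar}{\overline{Y}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\maketitle

\begin{abstract}
Fault-tolerant quantum computation is possible with any stabilizer code, but it requires ancilla qubits beyond those of the code. The smallest number known to suffice for correcting every code of distance $2t+1$ is the $2t+2$ of Chao and Reichardt, who suggested that this might be optimal. I will show that $t+2$ ancillas are enough, both to correct errors and to measure any encoded Pauli operator, while still tolerating $t$ faults. The method applies a controlled operator along a route of single-qubit steps which stays far from the other encoded operators. A parity argument shows that such a route always exists. I will then discuss universal computation, which for large $t$ takes fewer than $20t$ extra qubits however long the code is, and a bound on how much further the method can go.
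\end{abstract}

\tableofcontents

\chapter{Introduction and Background Material}

\section{The Cost of Fault-Tolerance}

Qubits are expensive, and only some of the qubits in a quantum computer can hold data. An error-correcting code spreads $k$ qubits over $n$, and further qubits, the ancillas, are needed to find out which errors have occurred. The ancillas are as noisy as everything else. When one ancilla controls gates on many qubits of a block, a single fault on it can spread to all of them. An error produced this way is called a \emph{hook}.

Shor avoided hooks by using a cat state with one qubit for each qubit of the measured operator~\cite{shor}, and DiVincenzo and Shor extended this to all stabilizer codes~\cite{divincenzo-shor}. Gottesman went on to prove that every stabilizer code allows universal fault-tolerant computation~\cite[chapter~5]{thesis}. His construction uses cat states as long as the measured operators, together with several ancilla blocks of the code. The extra space therefore grows with $n$, as it does in the error correction methods of Steane~\cite{steane} and Knill~\cite{knill}.

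Flag qubits offer a much smaller alternative. Chao and Reichardt found that two ancillas suffice for a number of distance three codes~\cite{two-qubits}. Chamberland and Beverland gave conditions under which flags work at higher distance, and showed that certain families of codes satisfy them~\cite{chamberland-beverland}. Chao and Reichardt then gave a scheme for \emph{every} code of distance $d=2t+1$, using $d+1$ ancillas~\cite{chao-reichardt}. They also argued informally that a general scheme needs this many. To my knowledge, $d+1$ has remained the best bound valid for all codes. Later work has treated ancillas which cannot be reset quickly~\cite{anker-marvian}, ways of ordering gates to make hooks less harmful in particular codes~\cite{tansuwannont-leung,kishony-fowler,strikis}, and code-independent universal gates based on helper codes~\cite{papadopoulos}.

I will prove the following two statements for any $[n,k,d]$ stabilizer code with $k\geq 1$ and $d\geq 2t+1\geq 3$.
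\begin{enumerate}
\item \emph{Error correction, and the measurement of any encoded Pauli operator, can be performed tolerating $t$ faults with only $t+2$ ancilla qubits.}
\item \emph{A universal set of encoded gates can be performed tolerating $t$ faults with $m+t+2$ extra qubits. Here $m$ depends only on $t$, and $m\leq(18.2+o(1))\,t$.}
\end{enumerate}
The first statement is the main result. It lowers the number of ancillas from $d+1$ to $(d+3)/2$ for every odd distance. The second combines it with standard techniques for non-Clifford gates. Those techniques would also give a count of order $t$ when used with the network of~\cite{chao-reichardt}.

The argument for $d+1$ assumes that the flags alone must determine whether a hook has occurred. That calls for a majority vote among about $2t$ flags. With half as many, we can only detect that something has gone wrong, and the error syndrome must settle the rest. The syndrome can do so if no hook lies close to an encoded operator, a requirement of the kind studied in~\cite{chamberland-beverland,tansuwannont-leung,strikis}. The new ingredient here is a proof that this requirement can be met for every code. To meet it, I allow the network to visit qubits outside the support of the measured operator and to visit a qubit more than once.

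Chapter~\ref{chap-network} describes the measurement network and the errors it can leave behind. Chapter~\ref{chap-routes} shows how to choose its gates, and chapter~\ref{chap-correction} completes the proof of the first statement. In chapter~\ref{chap-universal}, I prove the second. Chapter~\ref{chap-bounds} discusses lower bounds.

\section{Codes and Faults}
\label{sec-definitions}

Ignoring phases, I will write an $n$-qubit Pauli operator as a binary vector of length $2n$, so products become sums. The weight $\wt E$ is the number of qubits on which $E$ acts, and the distance between $E$ and $F$ is $\wt(E+F)$. The stabilizer is $S$ and its normalizer is $N$. The quotient $N/S$ has $4^k$ elements, and
\begin{equation}
E\in N \ \text{ and }\ \wt E\leq 2t \quad\Longrightarrow\quad E\in S.
\label{eq-distance}
\end{equation}
The code may be degenerate. For $M\in N$, let $S_M=S\cup(M+S)$ be the group generated by $S$ and $M$. Since $N/S$ has at least four elements, $N\setminus S_M$ is never empty.

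The model of computation is the one in~\cite{chao-reichardt}. A \emph{location} is a single-qubit preparation or measurement, a one- or two-qubit gate, or a time step in which one qubit is idle. Any two qubits can interact, a measured qubit can be reused, and classical computation is reliable. A \emph{fault} applies an arbitrary Pauli operator to the qubits of one location, just after a preparation, gate or wait, or just before a measurement. More general faults are linear combinations of these, and are covered by linearity.

A state has \emph{at most $s$ errors} if it is a linear combination of vectors $E\ket{\psi}$, where $\ket{\psi}$ is a codeword and $\wt E\leq s$. If the codeword is the same in every term, I call the state ``$\ket{\psi}$ with at most $s$ errors.'' Following~\cite{agp,gottesman-review}, a procedure for error correction, or for measuring an encoded operator $M$, \emph{tolerates $t$ faults} if it has these two properties:
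\begin{description}
\item[(A)] For any input, if there are $s\leq t$ faults, the output has at most $s$ errors. If $M$ is being measured, the codewords in the output are eigenvectors of $M$ with the reported eigenvalue.
\item[(B)] If the input is $\ket{\psi}$ with at most $r$ errors, and there are $s$ faults with $r+s\leq t$, the output is the ideal output with at most $s$ errors. The ideal output is $\ket{\psi}$ for error correction. For a measurement, it is the projection of $\ket{\psi}$ on the reported eigenvalue.
\end{description}
For a gate $U$, I require (B) with ideal output $U\ket{\psi}$. A computation made of such procedures is correct as long as no two consecutive procedures contain more than $t$ faults between them.

\chapter{Measuring With a Short Cat State}
\label{chap-network}

\section{The Network}
\label{sec-network}

Suppose we wish to measure a nontrivial Hermitian operator $M\in N$. A \emph{route} for $M$ is a list of weight one operators $f_1,\ldots,f_L$ whose sum is $M$. The same qubit may appear several times. Write
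\begin{equation}
x_\ell=f_1+\cdots+f_\ell
\end{equation}
for the partial sums. The \emph{line} $\Lambda_\ell$ is the set of four vectors which agree with $x_\ell$ except possibly on the qubit of $f_\ell$. It contains both $x_{\ell-1}$ and $x_\ell$.

The network uses $t+1$ cat qubits $q_0,\ldots,q_t$ and one test qubit, for a total of $t+2$ ancillas. It has three parts.
\begin{enumerate}
\item Prepare the cat qubits in the state $\ket{0\ldots0}+\ket{1\ldots1}$, using CNOTs from $q_0$.
\item For $\ell=1,\ldots,L$, perform \emph{step} $\ell$. First apply $f_\ell$ to the data, controlled by $q_0$. Then, for each $j=1,\ldots,t$, perform \emph{check} $j$: prepare the test qubit in $\ket{0}$, apply CNOTs to it from $q_0$ and from $q_j$, and measure it. The check \emph{fires} if the outcome is $1$.
\item Measure $\X$ on every cat qubit. The \emph{result} is the product of the outcomes.
\end{enumerate}
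We include a phase in one controlled gate so that the ordered product of the $f_\ell$ is exactly $M$. Without faults, no check fires and the network measures $M$.

All of these gates are Clifford gates. A set of faults therefore has the same effect as the perfect network followed by a Pauli error on the data and by flips of some of the outcomes. Both the error and the flips depend linearly on the faults.

An error already present on the data can put a $\Z$ on $q_0$, but it does not spread to other data qubits or affect any check. A $\Z$ on an ancilla can only affect the final result. The errors which spread to the data are the bit flips on $q_0$. Let $u_\ell=1$ if the accumulated error on $q_0$ just before step $\ell$ is $\X$ or $\Y$, and let $u_\ell=0$ otherwise. The network adds the error
\begin{equation}
E=\sum_{\ell=1}^{L}u_\ell f_\ell+(\text{faults acting directly on the data}).
\label{eq-error}
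\end{equation}
Adding $M$ to $E$ complements every $u_\ell$. This makes no physical difference, because the network leaves the data in an eigenstate of $M$.

\section{Errors Which Escape the Checks}
\label{sec-escape}

We will need to compare two possible sets of $t$ faults, so we must understand sets of up to $2t$.

\emph{Suppose the network contains $s\leq 2t$ faults and no check fires. Then, after adding $M$ to $E$ if necessary, either}
\begin{equation}
\wt E\leq s,
\label{eq-small}
\end{equation}
\emph{or}
\begin{equation}
E=y+E', \qquad y\in\Lambda_\ell \text{ for some } \ell, \qquad \wt E'\leq s-t-1.
\label{eq-hook}
\end{equation}
In particular, (\ref{eq-small}) holds whenever $s\leq t$.

To prove this, call a step \emph{dirty} if it contains a fault at its controlled gate, or a fault which acts as $\X$ or $\Y$ on $q_0$. Call the other steps \emph{clean}. Let $b$ be the number of dirty steps, and let $z$ be the number of faults on idle data qubits. Among the remaining faults in the steps, call a fault a \emph{$j$-fault} if it acts on $q_j$, or on the test qubit during check $j$. No fault has two of these types, so
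\begin{equation}
s\geq b+z+\sum_{j=1}^{t}(\text{number of $j$-faults}).
\label{eq-count}
\end{equation}

During a clean step $\ell$, the bit flip on $q_0$ stays equal to $u_\ell$. The outcome of check $j$ is then $u_\ell+v_{j\ell}$, where $v_{j\ell}$ comes from the bit flip on $q_j$ and from faults on the test qubit. As a function of $\ell$, $v_{j\ell}$ is a constant, fixed by the preparation of the cat state, plus one term for each $j$-fault. A $j$-fault which flips $q_j$ changes every reading from some point onwards. One which flips only the test qubit changes one reading. Each term is therefore zero, or the indicator function of a set $\{\ell\geq\ell_0\}$, or the indicator function of a single step. Since no check fires,
\begin{equation}
u_\ell=v_{j\ell}\qquad\text{for every clean step $\ell$ and every $j$.}
\label{eq-agree}
\end{equation}

Suppose first that $u$ is constant on the clean steps, or that there are none. We may take the constant to be $0$. Then (\ref{eq-error}) involves at most one qubit for each dirty step and one for each idle fault, so $\wt E\leq b+z\leq s$.

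Now suppose $u$ is not constant on the clean steps. It can only change during a dirty step, so $b\geq1$. By (\ref{eq-agree}), there is a $j$-fault for every $j$, so
\begin{equation}
s\geq b+z+t\geq t+1.
\label{eq-expensive}
\end{equation}
On the other hand, (\ref{eq-count}) allows at most $2t-1$ $j$-faults altogether, so some $j$ has exactly one. Using (\ref{eq-agree}) for this $j$, there are two possibilities:
\begin{itemize}
\item $u$ is constant on all clean steps but one. Taking the constant to be $0$, we get $\wt E\leq b+z+1\leq s$.
\item $u$ changes value exactly once along the clean steps. There is a dirty step $\ell$ between the two clean steps where the change occurs. We may take $u=1$ on the clean steps before $\ell$ and $u=0$ on those after it. Then $E$ is $x_{\ell-1}$, plus errors on the qubits of the dirty steps, plus the idle faults. The contribution of step $\ell$ combines with $x_{\ell-1}$ to give some $y\in\Lambda_\ell$. The rest has weight at most $b-1+z$, which is at most $s-t-1$ by (\ref{eq-expensive}).
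\end{itemize}
This proves the claim.

\chapter{Routes Around the Encoded Operators}
\label{chap-routes}

\section{Safe Routes}

By (\ref{eq-hook}), an undetected hook uses up $t+1$ faults. Out of a total of $2t$, that leaves $t-1$ with which to turn the hook into an encoded operator. I will therefore call a route for $M$ \emph{safe} if no vector on any of its lines is within distance $t-1$ of $N\setminus S_M$.

For instance, consider the eight-qubit code of~\cite[section~3.3]{thesis}, with $t=1$ and $M=\X^{\otimes8}$. Number the qubits from $0$ to $7$. A product of $\X$'s is in $N$ iff it has an even number of factors and the bitwise sum of their positions is zero. The only such products in $S$ are $I$ and $M$. If we visit the qubits in their natural order, $x_4$ is in $N\setminus S$, so the route is not safe. In the order $0,1,2,4,3,5,6,7$, the bitwise sums after two, four and six steps are $1$, $7$ and $1$, so none of $x_1,\ldots,x_7$ is in $N$. The other vectors on the lines contain one $\Y$ or $\Z$ and anticommute with $M$. This route is safe.

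For a general code, we cannot count on finding a good order. Instead, we will make detours, using another encoded operator as a guide.

\section{Existence of a Safe Route}
\label{sec-existence}

\emph{Let $M\in N$ have weight $w\geq1$, and let $D$ be the least weight in $N\setminus S_M$. Then $M$ has a safe route with fewer than $2D(w+1)$ steps.}

Choose $C\in N\setminus S_M$ of weight $D$. Split $M$ and $C$ into their single-qubit factors,
\begin{equation}
M=m_1+\cdots+m_w, \qquad C=c_1+\cdots+c_D,
\end{equation}
and set $c_{j+D}=c_j$. Consider a square grid on a cylinder, with vertices $(i,j)$ for $0\leq i\leq w$ and $j$ modulo $2D$. I will call $i=0$ the left boundary and $i=w$ the right boundary. Assign to each vertex the vector
\begin{equation}
F(i,j)=(m_1+\cdots+m_i)+(c_1+\cdots+c_j).
\end{equation}
This is well defined because $C+C=0$. Along each edge, $F$ changes on one qubit, so each edge has a line. Any path in the grid from $(0,0)$ to $(w,0)$ is a route for $M$.

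Say an edge is \emph{blocked by} a coset $A\in N/S$ if some vector on its line is within distance $t-1$ of an element of $A$. Blocking has two useful properties.
\begin{enumerate}
\item All blocked edges of one square are blocked by a single coset. To see this, note that all vectors on the lines of the square agree outside two qubits. If two of them are within distance $t-1$ of $a$ and $a'$ in $N$, then $\wt(a+a')\leq2(t-1)+2=2t$. By (\ref{eq-distance}), $a+a'\in S$.
\item The half turn $j\rightarrow j+D$ adds $C$ to $F$. It takes edges blocked by $A$ to edges blocked by $A+C$, which is a different coset.
\end{enumerate}

I will first show that some path of unblocked edges joins the two boundaries. The argument is a relative of the proof that the game of Hex cannot end in a draw~\cite{gale}, with the half turn ruling out a win for the blocked edges.

Let $\Omega$ consist of the left boundary and all vertices which can be reached from it by unblocked edges. By the second property, $\Omega$ is invariant under the half turn. Suppose $\Omega$ does not meet the right boundary. Let $K$ be the set of edges with exactly one end in $\Omega$. Every edge of $K$ is blocked, and none runs along either boundary. Divide $K$ into sets $K_A$ according to the coset which blocks each edge.

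Every square has an even number of edges in $K$, and by the first property they all lie in the same $K_A$. Thus, for each $A$, every square has an even number of edges in $K_A$. Let $\pi_A(j)$ be the number of edges of $K_A$ in row $j$, modulo two, where row $j$ is the straight path from $(0,j)$ to $(w,j)$. Add up the edges of $K_A$ over the $w$ squares between rows $j$ and $j+1$. Each edge shared by two of these squares is counted twice, and the boundary edges contribute nothing, so $\pi_A(j)=\pi_A(j+1)$. Therefore $\pi_A$ does not depend on the row. The half turn now gives
\begin{equation}
\pi_A=\pi_{A+C}.
\end{equation}
The cosets pair off, so $\sum_A\pi_A$ is even. However, a row begins inside $\Omega$ and ends outside it, so it contains an odd number of edges of $K$. This is a contradiction. There is consequently an unblocked path from some $(0,j_0)$ to some $(w,j_1)$.

It remains to connect this path to $(0,0)$ and $(w,0)$. The vector $F(0,j_0)$ lies on the line of an unblocked edge, so it is at distance at least $t$ from $C$. If $0\leq j_0\leq D$, it consists of the first $j_0$ factors of $C$, and we walk along the boundary from $(0,0)$ with $j$ increasing. If $D<j_0<2D$, it consists of the last $2D-j_0$ factors, and we walk with $j$ decreasing. In either case, it has at most $D-t$ factors, and every vector on the lines of the walk has weight at most $D-t$. Anything within distance $t-1$ of such a vector has weight less than $D$, and so is not in $N\setminus S_M$.

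On the right boundary, $F(w,j)=M+F(0,j)$. Adding $M$ preserves both $N$ and $N\setminus S_M$, so the same argument connects $(w,j_1)$ to $(w,0)$. Joining the three pieces and removing any loops gives a safe route. It has fewer steps than the grid has vertices, which proves the claim.

\chapter{Error Correction and Measurement}
\label{chap-correction}

\section{The Procedure}

I will treat error correction and the measurement of an encoded operator $M\in N\setminus S$ together. For error correction alone, omit every mention of $M$ and read $S$ for $S_M$.

Choose generators for $S$, and choose a safe route for each generator and for $M$. Every vector on the lines of these routes is at distance at least $t$ from $N\setminus S_M$. A \emph{round} measures each generator, and then $M$, using the network of section~\ref{sec-network}. The same $t+2$ ancillas serve for all of them. A round is \emph{quiet} if no check fires in it.

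As in Shor's method, we repeat rounds until $t+1$ consecutive rounds are quiet and give the same list of results. Call these the \emph{final} rounds. With at most $t$ faults, this takes at most $(t+1)^2$ rounds: of $t+1$ successive groups of $t+1$ rounds, one group has no faults. We can therefore give up if we reach that limit without success.

The \emph{record} is the list of all check outcomes and results. A \emph{history} consists of a Pauli error on the input, an eigenvalue of $M$ for the input codeword, and a set of faults. Its \emph{size} is the weight of the input error plus the number of faults. A history determines the record, and it determines the error accumulated on the data at the end of each round.

We finish as follows. If some history of size at most $t$ produces the observed record, choose one. It has no faults in at least one final round. Let $Q$ be its accumulated error at the end of such a round. If there is no such history, let $Q$ be any Pauli operator with the error syndrome seen in the final rounds. In either case, $Q$ has that syndrome. Apply $Q$ to the data, one qubit at a time. Report the final result for $M$, with its sign reversed if $Q$ anticommutes with $M$.

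\section{Proof of Fault-Tolerance}

Suppose there are $s\leq t$ faults. One of the final rounds is free of them, and at its end the data is a joint eigenvector of the measured operators, with the observed eigenvalues. The later rounds are quiet, and each of their networks contains at most $t$ faults. By (\ref{eq-small}), they add an error whose weight is at most their number of faults, up to elements of $S_M$, which act as scalars. The operator $Q$ takes the joint eigenvector to a codeword with the reported eigenvalue of $M$. Each fault while applying $Q$ adds at most one more error. This proves property (A).

For property (B), we must show that the choice of history does not matter. Take two histories of size at most $t$ which produce the same record. Suppose they have no faults in final rounds $\tau$ and $\tau'$ respectively, with $\tau\leq\tau'$, and let $Q$ and $Q'$ be their accumulated errors at the ends of those rounds. I claim that
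\begin{equation}
Q+Q'\in S_M.
\label{eq-unique}
\end{equation}
Since $Q$ and $Q'$ have the same error syndrome, we already know that $Q+Q'\in N$.

Add together the two input errors, the faults of the first history up to round $\tau$, and the faults of the second up to round $\tau'$. This combined pattern has size at most $2t$, and by linearity it leaves the error $Q+Q'$. It fires no checks. Up to round $\tau$, this is because the two histories fire the same checks. After round $\tau$, only the second history contributes, and those rounds are quiet.

We can therefore apply the result of section~\ref{sec-escape} to each network in the combined pattern. Case (\ref{eq-hook}) requires at least $t+1$ faults, so it occurs in at most one network.
\begin{itemize}
\item If it does not occur, $Q+Q'$ is equal, modulo $S_M$, to an operator of weight at most $2t$. That operator is in $N$, so by (\ref{eq-distance}) it is in $S$.
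\item If it occurs once, $Q+Q'$ is equal, modulo $S_M$, to $y+E'$. Here $y$ is on a line of one of the routes, and $\wt E'\leq2t-(t+1)=t-1$. The operator $y+E'$ is in $N$. Since the route is safe, it must be in $S_M$.
\end{itemize}
This proves (\ref{eq-unique}).

Now let the input be a codeword with an error of weight $r$, where $r+s\leq t$. Assume first that the codeword is an eigenvector of $M$. The true history has size at most $t$, so the procedure does find a history. By (\ref{eq-unique}), its correction agrees with the true accumulated error at the end of a faultless final round, modulo $S_M$. It therefore restores the original codeword, leaving only the errors of weight at most $s$ which come afterwards. Since $S_M$ commutes with $M$, the reported eigenvalue is also correct. A general codeword is a sum of two eigenvectors of $M$. They lead with certainty to different reports, so the procedure projects onto one of them with the ideal probability. This proves property (B), and with it the main result.

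The saving in space has a price in time. For a generator of weight $w$, we have $D=d$, so the network has $O(tdw)$ gates. The network of~\cite{chao-reichardt} has $O(d(w+d^2))$. A safe route can be found in advance by searching the grid, given a minimum weight element of $N\setminus S_M$ and a decoder for the code. I make no claim that the search over histories is efficient.

\chapter{Universal Computation}
\label{chap-universal}

\section{The Auxiliary Block}

Measurements of encoded Pauli operators let us prepare and read out encoded basis states. To perform gates, we add one auxiliary block. It uses an $[m,1]$ code of distance at least $2t+1$ for which the bitwise Hadamard transform $R^{\otimes m}$ performs the encoded Hadamard transform, up to sign.

Take a binary self-dual code of length $m+1$ and distance at least $2t+2$, and delete one coordinate. The resulting code contains its dual with index two and has distance at least $2t+1$. It gives a CSS code with $\Xbar=\X^{\otimes m}$ and $\Zbar=\Z^{\otimes m}$. The operator $R^{\otimes m}$ preserves the stabilizer and exchanges $\Xbar$ and $\Zbar$, as required. We can take $m=7$ for $t=1$, and $m=23$ for $t=3$. MacWilliams, Sloane, and Thompson showed that for large lengths divisible by eight, there are self-dual codes with relative distance at least $\delta-o(1)$, where $\delta\approx0.110$ has binary entropy $1/2$~\cite{mst}. Thus we can take $m\leq(18.2+o(1))\,t$.

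We will need the encoded states
\begin{equation}
\ket{\theta}=\cos\theta\,\ket{\overline{0}}+\sin\theta\,\ket{\overline{1}}=e^{-i\theta\Ybar}\ket{\overline{0}}.
\end{equation}
Measuring $\Xbar$ prepares $\ket{\pi/4}$ or $\ket{3\pi/4}$, by property (A). The eigenvectors of $R^{\otimes m}$ in the coding space are $\ket{\pi/8}$ and $\ket{5\pi/8}$. Preparing them by repeated measurement is due to Knill, Laflamme, and Zurek~\cite{klz}, and has been done with flags by Chamberland and Cross~\cite{chamberland-cross}. We must check that our $t+2$ ancillas suffice.

To measure $R^{\otimes m}$, use the network of section~\ref{sec-network} with a controlled-$R$ on qubit $\ell$ in step $\ell$. No safe route is needed, since we can start over if a check fires. An \emph{attempt} begins with fresh qubits and one error correction. It then performs $t+1$ of these measurements, each followed by error correction. We accept the attempt if no check fires during the measurements of $R^{\otimes m}$ and all $t+1$ results agree. An attempt without faults is always accepted, so with at most $t$ faults we need at most $t+1$ attempts.

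Consider one of the measurements in an accepted attempt, containing $s\leq t$ faults. In each of the two branches of the cat state, the ancillas stay in computational basis states until the readout. The check outcomes are therefore still given by the analysis of section~\ref{sec-escape}. By (\ref{eq-expensive}), $u$ is constant on the clean steps. Outside a set $J$ of at most $s$ qubits, one branch applies $R$ to every qubit and the other applies it to none. For any readout, the operator applied to the block has the form
\begin{equation}
K_0+K_1R^{\otimes m},
\end{equation}
where $K_0$ and $K_1$ act only on $J$. This adds at most $s$ errors, and it leaves an encoded eigenvector of $R^{\otimes m}$ otherwise unchanged. By property (B), the next error correction also preserves that eigenvector, since the whole attempt has at most $t$ faults.

Now pair each measurement with the error correction before it. One of these $t+1$ pairs has no faults. By property (A), that measurement acts on an exact codeword, and so produces the eigenvector which matches its result. Everything afterwards preserves the eigenvector. An accepted attempt with $s\leq t$ faults therefore gives $\ket{\pi/8}$ or $\ket{5\pi/8}$ with at most $s$ errors, and we know which.

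\section{Encoded Rotations}

The remaining step is the usual way of performing a rotation by measurements (see, for instance,~\cite{litinski}). Regard the data and the auxiliary block as one stabilizer code, which has distance at least $2t+1$. Let $P$ be any Hermitian encoded Pauli operator on the data. Prepare $\ket{\theta}$ and measure $P\otimes\Ybar$, getting $a=\pm1$. Then measure $\Zbar$ on the auxiliary block, finding the state $\ket{\overline{b}}$. On the eigenspace selected by the first measurement, $\Ybar$ acts as $aP$, so the operator applied to the data is
\begin{equation}
\bra{\overline{b}}\,\tfrac12\,(I+aP\otimes\Ybar)\,e^{-i\theta\Ybar}\ket{\overline{0}}
\ \propto\ P^{\,b}\,e^{-ia\theta P}.
\end{equation}
Changing $\theta$ by $\pi/2$ only multiplies this by $P$, up to a phase, and we can undo $P$ with single-qubit gates. With $\theta=\pi/4$ or $3\pi/4$, we can therefore perform $e^{-i\pi P/4}$. With $\theta=\pi/8$ or $5\pi/8$, we get $e^{\mp i\pi P/8}$, and a further rotation $e^{-i\pi P/4}$ corrects the sign when necessary. The rotations $e^{-i\pi P/4}$ generate the Clifford group, and adding $e^{-i\pi P/8}$ gives a universal set~\cite{boykin}.

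Suppose the data starts with $r$ errors and the whole gate contains $s$ faults, with $r+s\leq t$. Each fault during a preparation adds at most one error, either to the auxiliary block or to the waiting data. Each measurement thus begins within the hypothesis of property (B), and leaves no more errors than it had faults. The gate therefore satisfies (B). It uses $m+t+2$ extra qubits, which proves the second statement. Several data blocks can be regarded as one code, so they can all share these qubits.

\chapter{Bounds on the Size of the Cat State}
\label{chap-bounds}

It is natural to ask whether better routes would allow a still shorter cat state. The answer depends on the covering radius $\rho$ of $N$, the least number such that every Pauli operator is within distance $\rho$ of $N$.

\emph{Suppose $S$ is not generated by its elements of weight at most $2\rho+1$. Suppose an error correction procedure tolerates $t$ faults, and measures a set of generators using networks like that of section~\ref{sec-network}, but with $c$ cat qubits. Then, whatever routes and decoding rule it uses,}
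\begin{equation}
c\geq 2t+1-\rho.
\label{eq-lower}
\end{equation}

If every partial sum on every route were within distance $\rho$ of $S$, we could choose a nearby element of $S$ for each one. Consecutive choices would differ in weight by at most $2\rho+1$, in the sense that their sum would have at most that weight, and these sums would generate $S$. Therefore some partial sum $x$ is farther than $\rho$ from $S$. We can write $x=a+e$, with $a\in N\setminus S$ and $\wt e\leq\rho$.

Flip all $c$ cat qubits at that point of the route, and put the error $e$ on the data at the end of the network. No check fires, and the data is left with the error $a$, modulo $S$. If the result of this network is flipped, change one of the $\X$ faults to $\Y$ to flip it back. These faults leave no trace in the record. If $c+\rho\leq2t$, we can divide them into two sets of at most $t$ faults. The two sets give the same record, but they leave errors which differ by an encoded operator. No correction can be right for both, which proves (\ref{eq-lower}).

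For the perfect one-error-correcting codes~\cite[section~8.4]{thesis}, $\rho=t=1$. A nontrivial element of their stabilizer anticommutes with half of the $3n+1$ correctable errors, so it has weight $(3n+1)/4\geq4$. The bound applies, and the cat state of $t+1$ qubits cannot be shortened.

This does not show that $t+2$ ancillas are necessary. The five-qubit code can do without a separate test qubit~\cite{two-qubits}, and for large $t$, I know of no codes with $\rho$ close to $t$. What (\ref{eq-lower}) does show is that a substantially shorter cat state for all codes would have to rule out such codes, at least among those whose stabilizers are not generated by light operators. Whether the number of ancillas must grow linearly with $t$ remains open.

\appendix
\chapter{Glossary}

\begin{description}
\item[check] A comparison of the control qubit $q_0$ with another cat qubit. It fires if they disagree.
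\item[history] An input error, an input eigenvalue, and a set of faults, offered as an explanation of the observed record.
\item[hook] An error on several data qubits caused by a bit flip on the ancilla which controls their gates.
\item[line] The four Pauli operators which agree with a partial sum of a route except on the qubit of the current step.
\item[route] A list of single-qubit Pauli operators whose product is the operator $M$ being measured.
\item[safe route] A route whose lines stay at distance at least $t$ from $N\setminus S_M$. See section~\ref{sec-existence}.
\end{description}

\end{document}
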